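\documentclass{amsproc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Resolvents of Boundary Value Problems of Toeplitz Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

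\begin{abstract}
Let $P$ be an arbitrary projection of order and type zero in Boutet de Monvel's algebra, and let $A=PAP$ be an operator of positive order, realized in the range of $P$ with normal, possibly nonlocal, boundary conditions. We show that a resolvent estimate in $L_2$ implies a bounded $H^\infty$-calculus in $L_p$ for all $1<p<\infty$, and that both are equivalent to three conditions on principal symbols. Although $P$ is in general unbounded in $L_\infty$, the resolvent estimate persists in the supremum norm if, and only if, the boundary operator of order zero is bounded in that norm on the range of $P$. The theorems of Giga and of Abe and Giga on the Stokes operator thereby extend to coercive problems of any order with general differential constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

One condition on principal symbols, parameter-ellipticity, governs the linear parabolic theory of a differential boundary value problem. It yields resolvent estimates in $L_p$, maximal regularity and a bounded $H^\infty$-calculus, cf.\ \cite{Agmo}, \cite{Seel}, \cite{DHP}, as well as resolvent estimates in the supremum norm \cite{Stew}.

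For equations whose unknown is subject to a constraint, such results have been obtained case by case. The model is the Stokes operator $-P\Delta$, with $P$ the Helmholtz projection. Its resolvent and complex powers in $L_p$ were analysed by Giga \cite{Giga1}, \cite{Giga2}, its $H^\infty$-calculus by Noll and Saal \cite{NoSa}. For the same constraint $\mathrm{div}\,u=0$, second order operators with variable coefficients are treated in \cite{BoPr}, \cite{AbTe}, \cite{Prus}. The supremum norm is harder, because $P$ is unbounded there. Analyticity of the Stokes semigroup on bounded functions in a bounded domain was a long-standing problem, solved by Abe and Giga \cite{AbGi}. See \cite{AGH} for resolvent estimates and \cite{GeSh} for nonsmooth domains. These proofs rest on specific estimates for the pressure.

A general framework for constraints is given by the algebras of Toeplitz type of Schulze \cite{Schu01} and Seiler \cite{Seil12}. In \cite{Seil12} the Helmholtz projection may be replaced by any projection in Boutet de Monvel's algebra \cite{Bout}, and invertibility in $L_2$ is shown to imply invertibility within the algebra. For evolution equations one needs this uniformly in a spectral parameter $\lambda$. The obstacle is that $P$ does not depend on $\lambda$. It has regularity zero in Grubb's calculus \cite{Grub96}, \cite{GrKo}, whose ellipticity theory requires positive regularity. For the Stokes system this is circumvented by eliminating the pressure \cite{GrSo}, \cite{DeSe}. Seiler has overcome the obstacle on closed manifolds \cite{Seil15}, and for projections acting on the boundary \cite{Seil24}.

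Here we treat arbitrary projections acting in the interior of a compact manifold $M$ with boundary. Let $A=PAP$ have order $m\ge1$, and impose normal boundary conditions $Tu=0$, cf.\ Definition \ref{def:normal}. Suppose that the realization in the range of $P$ satisfies $\|(A+\lambda)^{-1}\|\le C/|\lambda|$ in $L_2$ for large $\lambda$ in a sector. After adding a constant to $A$ we obtain the following:
\begin{itemize}
\item[(1)] \emph{Functional calculus}: $A$ has a bounded $H^\infty$-calculus in $PL_p$ for all $1<p<\infty$, without loss of angle (Theorem \ref{thm:hinfty}).
\item[(2)] \emph{Bounded functions}: If $T_0'$ is the nonlocal part of the boundary operator of order zero, then for all $f=Pf$
$$\sup_\lambda\|\lambda(A+\lambda)^{-1}f\|_{L_\infty(M)}\;\asymp\;\|f\|_{L_\infty(M)}+\|T_0'f\|_{L_\infty(\partial M)}$$
(Theorem \ref{thm:infty}). Thus $T_0'$ is the only obstruction to sectoriality in $L_\infty$. The nonlocality of $P$, of $A$, and of the other boundary operators plays no role.
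\item[(3)] \emph{Principal symbols}: The hypothesis is equivalent to a condition of Shapiro--Lopatinskii type (Theorem \ref{thm:symbol}).
\end{itemize}
The results extend to compressions of differential operators with H\"older coefficients (Theorem \ref{thm:rough}). In Section \ref{sec:6} we verify the hypothesis for coercive forms on the range of any orthogonal projection of the algebra. To our knowledge, (1)--(3) are new for general $P$, and (2) is new even for $P=1$. The boundary is smooth throughout. As in \cite{Grub96}, the leading coefficients of the boundary operators are bundle morphisms, so conditions of Atiyah--Patodi--Singer type are not included.

No parameter-dependent calculus is used. In Section \ref{sec:3} we replace the constrained equation by an overdetermined system on the full Sobolev space, in which the constraint appears in differentiated form. Unlike $P$ and the resolvent, this system almost commutes with functions that vary slowly on the scale $|\lambda|^{-1/m}$. In Section \ref{sec:4} this lets us move from $L_2$ to $L_p$ in small steps, and then to $L_\infty$. Several tools are borrowed. A stepwise change of $p$ occurs for localized matrices in Shin and Sun \cite{ShSu}; for the link between commutators and band approximation see \cite{GrKl}. The passage from $\calR$-bounds to the $H^\infty$-calculus follows Kunstmann and Weis \cite{KuWe}. The last step is a nonlocal version of the Masuda--Stewart method, cf.\ \cite{Stew}, \cite{AGH}.

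\section{The general set-up}\label{sec:2}

\subsection{Boutet de Monvel's algebra}

Let $M$ be a connected compact Riemannian manifold of dimension $n\ge2$ with smooth boundary $Y\neq\emptyset$, isometrically embedded in some $\rz^L$. After a rescaling we have a smooth function $t\ge0$ such that $\{t<2\}$ is a collar on which $t=\mathrm{dist}(\cdot,Y)$. We extend $\partial_t$ to a vector field on $M$ and put $\gamma_ju=\partial_t^ju|_Y$. Let $\partial_1,\ldots,\partial_L$ be the components of the gradient, $\partial^\beta$ a product of $|\beta|$ of them, and $\D^lu=(\partial^\beta u)_{|\beta|\le l}$. Functions are vector-valued. A nontrivial bundle over $M$ can be absorbed in the projection $P$ below, cf.\ \cite[Section 3.4]{Seil12}. By $H^s_q$ we denote the Bessel potential spaces on $M$, and $H^s=H^s_2$. The exponents $p,q,r$ lie in $(1,\infty)$. Constants implied by $\lesssim$ never depend on $\lambda$.

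Let $\calB^{\mu,d}$ be the class of operators $C_++G$ of order $\mu$ and type $d$ in Boutet de Monvel's algebra, with classical symbols. Principal and boundary symbols are denoted by $\sigma_\psi$ and $\sigma_\partial$. Orders of trace and Poisson operators are counted as in \cite{Grub96}. Thus $\gamma_j$ has order $j$ and type $j+1$, the harmonic extension $K$ has order $0$, and $t^jK$ has order $-j$. We use the composition rules of the calculus and the following facts, see \cite{Grub90}, \cite{Grub96}:
\begin{itemize}
\item[(F1)] Elements of $\calB^{\mu,d}$ map $H^s_q$ to $H^{s-\mu}_q$ for $s>d-1+1/q$. Trace operators of order $j$ and type $d$ map $H^s$ to $H^{s-j-1/2}(Y)$ for $s>d-1/2$. Poisson operators of order $j$ map $H^s(Y)$ to $H^{s-j+1/2}$.
\item[(F2)] $\calB^{\mu_1,d_1}\calB^{\mu_0,d_0}\subset\calB^{\mu_0+\mu_1,\max(d_0,d_1+\mu_0)}$. For $\mu\le0$ the class $\calB^{\mu,0}$ is closed under adjoints. Commutation with a smooth scalar function lowers the order by one and does not raise the type.
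\end{itemize}
From now on $P\in\calB^{0,0}$ is a projection, $m\ge1$, and $A=PAP\in\calB^{m,m}$. We shall need the following case of \cite[Theorems 6.1 and 6.2]{Seil12}:
\begin{itemize}
\item[(F3)] Let $T_j$, $0\le j<m$, be trace operators of order $j$ and type $\le m$, with values in bundles $E_j$. If $(A,T_0,\ldots,T_{m-1})$ maps $PH^m$ isomorphically onto $PL_2\oplus\bigoplus_jH^{m-j-1/2}(Y,E_j)$, then its inverse consists of an operator $B=PBP\in\calB^{-m,0}$ and of Poisson operators, and its boundary symbol is bijective between the corresponding projected spaces. Moreover, $\calB^{0,0}$ contains the inverse of each of its elements that is invertible in $L_2$.
\end{itemize}

\subsection{Normal realizations}

On $Y$ consider the bundle morphisms
$$P_\nu=\sigma_\psi(P)(x',dt),\qquad A_\nu=\sigma_\psi(A)(x',dt).$$
The first one is a projection. By the transmission condition, the complete symbol of the pseudodifferential part of $P$ at $t=0$ tends to $P_\nu$ as the conormal variable tends to $\pm\infty$. Therefore
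\begin{equation}\label{eq:gammaP}
\gamma_jP-P_\nu\gamma_j\quad\text{is a trace operator of order $j$ and type $j$.}
\end{equation}

\begin{definition}\label{def:normal}
A system $T=(T_0,\ldots,T_{m-1})$ is called \emph{$P$-normal} if
$$T_j=s_j\gamma_j+T_j',$$
where $T_j'$ is a trace operator of order $j$ and type $j$, and $s_j$ is a morphism into a bundle $E_j$ over $Y$, possibly of rank zero, such that $s_jP_\nu$ is surjective. The \emph{realization} $A_p$ is the operator $A$ in $PL_p$ with domain
$$\calD_p=\{u\in PH^m_p\mid Tu=0\}.$$
\end{definition}

For $P=1$ this is Grubb's notion of normality. In the sequel $T$ is always $P$-normal. The next lemma adapts a construction of \cite[Section 1.6]{Grub96}. Put $\calK g=\sum_{j<m}t^jKg_j$.

\begin{lemma}\label{lem:lift}
There are $V=PV\in\calB^{0,0}$ and a lower triangular matrix $Z=(Z_{ji})$ of pseudodifferential operators on $Y$ of orders $j-i$, with morphisms on the diagonal, such that $TV\chi\calK Z=1$ for every smooth function $\chi$ that equals $1$ near $Y$.
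\end{lemma}
\begin{proof}
By \eqref{eq:gammaP} we can write $TP=T^\sharp+T^\flat$, where $T^\flat_j$ has order $j$ and type $0$, and $T_j^\sharp=s_jP_\nu\gamma_j+\sum_{i<j}S_{ji}\gamma_i$ with $S_{ji}$ of order $j-i$. The matrix $T^\sharp\calK$ is lower triangular with the surjective morphisms $j!\,s_jP_\nu$ on its diagonal. Hence it has a right inverse $Z$ of the stated form.

Let $\varrho=(\gamma_0,\ldots,\gamma_{m-1})$, and let $\chi_0\in C_c^\infty([0,1))$ equal $1$ near $0$. Patching together the local symbol-kernels $\chi_0(t\langle\xi'\rangle/\delta)t^j/j!$ gives a row $\calK_\delta$ of Poisson operators with $\varrho\calK_\delta=1$. Its $j$-th entry has order $-j$, and norm $O(\delta^{1/2})$ from $H^{-j-1/2}(Y)$ to $L_2$. Thus $G=\calK_\delta\varrho\calK ZT^\flat\in\calB^{0,0}$ has norm less than $1$ in $L_2$ for small $\delta$. Since $T^\sharp u$ depends only on $\varrho u$, we have $T^\sharp(1+G)=TP$. So $V=P(1+G)^{-1}$ satisfies $TV=T^\sharp$, and the claim follows.
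\end{proof}

Fix $0\le\phi<\pi$ and let $\Lambda=\{\lambda\mid|\arg\lambda|\le\phi\}\cup\{0\}$.

\begin{definition}
$\Lambda$ is a \emph{sector of minimal growth} if $A_2+\lambda$ is invertible, with $\|(A_2+\lambda)^{-1}\|\lesssim|\lambda|^{-1}$ in $PL_2$, for all large $\lambda\in\Lambda$. If, in addition, $A_2+\lambda$ is invertible for all $\lambda\in\Lambda$, we say that {\rm(H)} holds.
\end{definition}

In a sector of minimal growth, (H) holds after replacing $A$ by $A+cP$ with $c$ large. By a Neumann series, (H) persists when $\phi$ is slightly increased.

Assume (H). By Lemma \ref{lem:lift}, (F3) applies. Hence every $A_p$ is invertible, with the compact inverse $B\in\calB^{-m,0}$. Eigenfunctions are smooth, so the spectrum of $A_p$ does not depend on $p$, and the resolvents are consistent.

\section{Local families of operators}\label{sec:3}

\subsection{Commutators}

Let $e_\eta(x)=e^{i\eta\cdot x}$ for $\eta\in\rz^L$.

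\begin{lemma}\label{lem:comm}
If $C\in\calB^{0,0}$, then $[C,e_\eta]$ has norm $O(|\eta|^\eps)$ from $L_q$ to $H^\eps_q$ for $0\le\eps\le1$, and from $H^{-\eps}_q$ to $L_q$ for $0\le\eps<1-1/q$.
\end{lemma}
\begin{proof}
For $C'\in\calB^{1,0}$ we have
$$[C',e_\eta]=i\int_0^1e_{(1-s)\eta}\,[C',\eta\cdot x]\,e_{s\eta}\,ds,$$
which is $O(|\eta|)$ in $L_q$ because $[C',x_i]\in\calB^{0,0}$. Since
$\partial_i[C,e_\eta]=[\partial_iC,e_\eta]-(\partial_ie_\eta)C$,
the first claim holds for $\eps=1$. It is trivial for $\eps=0$, and we interpolate. The second claim is dual to the first one for $C^*$, as $H^{-\eps}_q$ is the dual of $H^\eps_{q'}$ for $\eps<1/q'$.
\end{proof}

We consider families depending on $\lambda\in\Lambda$, $|\lambda|\ge1$, and write
$$\lambda=\zeta h^{-m},\quad|\zeta|=1,\quad0<h\le1,\qquad
\|u\|_{l,q}=\sum_{i\le l}\|h^i\D^iu\|_{L_q}.$$
We call $l\in\{0,m\}$ the \emph{level}. Given finitely many $\lambda_k$, we use the same notation for sequences $u=(u_k)$, with $\|(h_k^i\D^iu_k)_k\|_{L_q(\ell_2)}$ on the right-hand side. A family $\Phi$ acts on sequences by $(\Phi(\lambda_k)u_k)_k$. It is \emph{$\calR$-bounded in $L_q$}, from level $l$ to level $l'$, if $\|\Phi u\|_{l',q}\lesssim\|u\|_{l,q}$ uniformly in the choice of the $\lambda_k$.

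By Khintchine's inequality, a fixed bounded operator between Sobolev spaces extends to $\ell_2$-valued functions. So elements of $\calB^{0,0}$ are $\calR$-bounded on each level, and $h^lC$ with $C\in\calB^{l,l}$, $0\le l\le m$, is $\calR$-bounded from level $m$ to level $0$. Families dominated by the maximal operator $\calM$ are $\calR$-bounded by the Fefferman--Stein inequality. Finally, use charts, reflection, and Mikhlin's theorem for $(1-h_k^2\Delta)^{m/2}$. This shows that the sequence spaces of level $m$ form a complex interpolation scale in $q$, uniformly in $(\lambda_k)$, and that
\begin{equation}\label{eq:inter}
\|u\|_{m,q}\lesssim\|u\|_{0,q}+\|h^m\D^mu\|_{0,q}.
\end{equation}

\begin{definition}
A family $\Phi$ is \emph{$(q,\eps)$-local} from level $l$ to level $l'$ if it is $\calR$-bounded between these levels in every $L_r$ and if, for single functions $u$,
$$\|[\Phi,e_\eta]u\|_{l',q}\lesssim(h|\eta|)^\eps\|u\|_{l,q},\qquad h|\eta|\le1.$$
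By \emph{local} we mean $(2,\frac14)$-local.
\end{definition}

Sums and compositions of $(q,\eps)$-local families are $(q,\eps)$-local. For $h|\eta|\ge1$ the commutator is $O((h|\eta|)^m)$. Hence, if $\varphi\in C_c^\infty(\rz^L)$ and $\varphi_\rho=\varphi((\cdot-x_0)/\rho)$, Fourier inversion gives, uniformly in $x_0$,
\begin{equation}\label{eq:cut}
\|[\Phi,\varphi_\rho]u\|_{l',q}\lesssim(h/\rho)^\eps\|u\|_{l,q},\qquad\rho\ge h.
\end{equation}

We need three auxiliary families. Let $1_h$ be the characteristic function of $\{t<h\}$. Hardy's inequality and duality give
\begin{equation}\label{eq:hardy}
\|1_h\|_{H^\eps\to L_2}+\|1_h\|_{L_2\to H^{-\eps}}\lesssim h^\eps,\qquad0\le\eps<1/2.
\end{equation}
Let $(I_hu)(x',t)=1_h\,h^{-1}\int_0^tu(x',s)\,ds$. Finally let $S_h$ be the mollifier obtained by patching together, in charts, the convolutions with $h^{-n}\kappa(\cdot/h)$. Here $\kappa$ is smooth, has small support in $\{x_n<0\}$, integral $1$, and vanishing moments of orders $1,\ldots,m$. These convolutions commute with restriction to $\rz^n_+$. The kernel of $h^{|\beta|}\partial^\beta S_h$ is $O(h^{-n})$ and supported in $|x-y|\lesssim h$. By Taylor's formula and by Plancherel's theorem, for $0\le s\le s'\le m$,
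\begin{gather}
|(1-S_h)u|\lesssim h^m\calM(\D^mu),\qquad
\|1-S_h\|_{L_2\to H^{-1/4}}\lesssim h^{1/4},\label{eq:S1}\\
\|1-S_h\|_{H^{s'}\to H^s}\lesssim h^{s'-s},\qquad
\|S_h\|_{H^s\to H^{s'}}\lesssim h^{s-s'}.\label{eq:S2}
\end{gather}

\begin{lemma}\label{lem:list}
Let $0<\eps<1-1/q$.
\begin{itemize}
\item[(a)] Uniformly bounded multiplications and $I_h$ are $(q,\eps)$-local on level $0$, and $S_h$ is $(q,\eps)$-local from level $0$ to level $m$.
\item[(b)] If $C\in\calB^{l,l}$ and $1\le l\le m$, then $h^lC$ is $(q,\eps)$-local from level $m$ to level $0$.
\item[(c)] If $C\in\calB^{0,0}$, then $1_hC$, $C1_h$ and $C(1-S_h)$ are local on level $0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) follows from the form of the kernels. Note that $I_h$ is dominated by the Hardy operator in $t$.

(b) Let $N\in\calB^{-2,0}$ be the inverse of $1-\Delta$ with Neumann condition. Green's formula gives $1=N+\sum_i(\partial_iN)^*\partial_i$. By iteration, $1=\sum_{|\beta|\le l}N_\beta\partial^\beta$ with $N_\beta\in\calB^{-l,0}$. Thus $C=\sum C_\beta\partial^\beta$ with $C_\beta=CN_\beta\in\calB^{0,0}$, and
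$$h^l[C,e_\eta]u=\sum_{|\beta|\le l}\Big(C_\beta\,h^l[\partial^\beta,e_\eta]u+[C_\beta,e_\eta]\,h^l\partial^\beta u\Big).$$
The first term is $O(h|\eta|)\|u\|_{m,q}$. For the second one use Lemma \ref{lem:comm} and
$h^l\|\partial^\beta u\|_{H^{-\eps}_q}\lesssim h^l\|u\|_{H^{l-\eps}_q}\lesssim h^\eps\|u\|_{m,q}$.

(c) Combine Lemma \ref{lem:comm} with \eqref{eq:hardy}, \eqref{eq:S1} and (a).
\end{proof}

\subsection{Correction of boundary values}

Put $\wt T=ZT$ and $Q=\chi_0(t/h)\calK\wt T$, with $\chi_0$ as in the proof of Lemma \ref{lem:lift}. Then $TVQ=T$, so $(1-VQ)P$ is a projection of $H^m_q$ onto $\calD_q$. Let $\Theta$ be the column whose entries are, for $0\le j<m$ and $1\le|\beta|\le m$,
$$\Theta_j=h^j1_hK\wt T_j,\qquad
\Theta_{j\beta}=h^l\,t^{j+|\beta|-l}\partial^\beta K\wt T_j,\quad l=\min(j+|\beta|,m).$$
It vanishes on $\calD_q$. Put $G_0=KZ_{00}T_0'\in\calB^{0,0}$. On $Y$ we use the norms
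$|g|_s=h^{1/2}(\|g\|_{L_2}+h^s\|g\|_{H^s})$.

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[(a)] $\|Qu\|_{m,q}\lesssim\|\Theta u\|_{0,q}$, also for sequences.
\item[(b)] $\Theta$ is local from level $m$ to level $0$, and $QP$ is local on level $m$. If $\Theta_0$ is replaced by $\Theta_0-1_hG_0$, then $\Theta$ becomes $(q,\eps)$-local whenever $\eps<1-1/q$.
\item[(c)] $\|\Theta u\|_{0,2}\lesssim\sum_j|h^jT_ju|_{m-j-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Expand $h^i\D^i(\chi_0(t/h)\,t^jK\wt T_ju)$, $i\le m$, by Leibniz' rule. If $b$ derivatives fall on $t^j$ and $\partial^\beta$ on $K\wt T_ju$, where $b+|\beta|\le m$, the coefficient is $O(1_hh^{b+|\beta|}t^{\max(j-b,0)})$. This is $O(1_hh^{j+|\beta|})$, and it is $O(h^mt^{j+|\beta|-m})$ when $j+|\beta|>m$. So $h^i\D^iQ$ is a uniformly bounded matrix function times $\Theta$. This proves (a).

By (F2), $\Theta_{j\beta}\in h^l\calB^{l,l}$ with $l\ge1$. Write $\wt T_j=\wt s_j\gamma_j+\wt T_j'$ with $\wt T_j'$ of order and type $j$. Extend $\wt s_j$ smoothly to $M$ and put $C_j=\wt s_j\partial_t^j+K\wt T_j'\in\calB^{j,j}$. Then $\gamma_0C_j=\wt T_j$, and integration from the boundary gives
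\begin{equation}\label{eq:theta}
\Theta_j=1_hh^jC_j+I_h\,h^{j+1}C_j',\qquad
C_j'=\partial_t(K\wt T_j-C_j)\in\calB^{j+1,j+1}.
\end{equation}
Since $C_0=\wt s_0+G_0$, Lemma \ref{lem:list} yields the claims on $\Theta$. The entries of $\Theta P$ have the same form, so $\Theta P$ is local, and hence so is $QP$.

For (c) use (F1), the bound $\|1_hKg\|_{L_2}\lesssim h^{1/2}\|g\|_{L_2(Y)}$, and $|h^{j-i}Z_{ji}g|_s\lesssim|g|_{s+j-i}$.
\end{proof}

We now define an approximate identity $J$ with values in $\calD_q$, and its defect $F$:
$$J=(1-VQ)PS_h,\qquad F=\zeta P-(\zeta+h^mA)J.$$
Then $PF=F$, and, since $AP=A$ and $1_hQ=Q$,
\begin{equation}\label{eq:JF}
\begin{split}
P-J&=P(1-S_h)+(V1_h)(QP)S_h,\\
F&=\zeta(P-J)-(h^mA)S_h+(h^mAV)(QP)S_h.
\end{split}
\end{equation}

\begin{lemma}\label{lem:JF}
\begin{itemize}
\item[(a)] $P-J$ and $F$ are local on level $0$, and $\|F\|_{L_2\to H^{-1/4}}\lesssim h^{1/4}$.
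\item[(b)] Let $0<\eps\le1/4$ and $v\in PH^s$, where either $s=\eps$, or $s=m-\eps$ and $Tv=0$. Then $\|(P-J)v\|_{L_2}+\|Fv\|_{L_2}\lesssim h^s\|v\|_{H^s}$. In particular, $\calD_2$ is dense in $PL_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Locality follows from \eqref{eq:JF} and the two preceding lemmas. The bound in $H^{-1/4}$ follows from \eqref{eq:hardy}, \eqref{eq:S1} and (F1), since $A$ and $AV$ map $H^{m-1/4}$ to $H^{-1/4}$.

By \eqref{eq:JF}, \eqref{eq:S2} and Lemma \ref{lem:theta}(a), part (b) reduces to the estimate $\|\Theta PS_hv\|_{L_2}\lesssim h^s\|v\|_{H^s}$. For $s=\eps$ it follows from \eqref{eq:theta}, \eqref{eq:S2} and \eqref{eq:hardy}. For $s=m-\eps$ it follows from \eqref{eq:S2} for the entries $\Theta_{j\beta}$ with $l=m$. The other entries annihilate $v$, so we may apply them to $w=P(1-S_h)v$ instead. The result is bounded by $\|w\|_{L_2}+h^s\|w\|_{H^s}$. For $\Theta_j=h^j1_hK\gamma_0C_j$ this uses the trace inequality $h^{1/2}\|\gamma_0u\|_{L_2}\lesssim\|u\|_{L_2}+h^{1-\eps}\|u\|_{H^{1-\eps}}$. Now apply \eqref{eq:S2}.
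\end{proof}

\subsection{An overdetermined system}

On the full space $H^m_q$ consider
$$\calA=\big(\zeta+h^mA,\;\;h^m\D^m(1-P),\;\;\Theta\big).$$
This family is local from level $m$ to level $0$. Its first entry controls $(1-P)u$, because
\begin{equation}\label{eq:1-P}
\zeta(1-P)=(1-P)(\zeta+h^mA).
\end{equation}
Moreover, by \eqref{eq:inter} and Lemma \ref{lem:theta}, the element $u'=(1-VQ)Pu$ of $\calD_q$ satisfies
\begin{equation}\label{eq:dist}
\|u-u'\|_{m,q}\lesssim\|(1-P)u\|_{0,q}+\|h^m\D^m(1-P)u\|_{0,q}+\|\Theta u\|_{0,q}.
\end{equation}
Under assumption (H) put $R=(\zeta+h^mA_q)^{-1}P$. Then
\begin{equation}\label{eq:R}
R=h^{-m}B(P-\zeta R)=(P-\zeta R)h^{-m}B,\qquad\zeta R=J+RF.
\end{equation}

\begin{proposition}\label{prop:apriori}
Assume {\rm(H)}, and let $R$ be $\calR$-bounded in $L_q$ on level $0$. Then, also for sequences,
\begin{equation}\label{eq:apriori}
\|u\|_{m,q}\lesssim\|\calA u\|_{0,q},\qquad u\in H^m_q.
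\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:R} and \eqref{eq:inter}, $R$ is $\calR$-bounded from level $0$ to level $m$. By \eqref{eq:1-P} and \eqref{eq:dist} we have $\|u-u'\|_{m,q}\lesssim\|\calA u\|_{0,q}$. It remains to note that $u'=R(\zeta+h^mA)u'$.
\end{proof}

\section{Resolvent estimates in $L_p$ and $L_\infty$}\label{sec:4}

\subsection{$\calR$-boundedness}

\begin{theorem}\label{thm:R}
If {\rm(H)} holds, then $\{\lambda(A_p+\lambda)^{-1}\mid\lambda\in\Lambda\}$ is $\calR$-bounded in $PL_p$ for every $1<p<\infty$.
\end{theorem}
\begin{proof}
The part $|\lambda|\le1$ is $\calR$-bounded by holomorphy. Call $q$ \emph{good} if $R$ is $\calR$-bounded in $L_q$. By (H), $q=2$ is good. Fix a compact interval $\mathcal I\subset(1,\infty)$. It suffices to show that if $q\in\mathcal I$ is good, then so is every $p$ within a distance of $q$ that depends only on $\mathcal I$. All norms below refer to sequences, and all constants are independent of $(\lambda_k)$.

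\emph{Step 1.} Let $U_\eta$ be multiplication by $(e_{\eta/h_k})_k$. We interpolate the commutator bounds for $\calA$ and $F$ in $L_2$ with their $\calR$-bounds for exponents outside $\mathcal I$. This gives $\eps=\eps(\mathcal I)\in(0,1)$ such that $[\calA,U_\eta]$ and $[F,U_\eta]$ are $O(|\eta|^\eps)$ in $L_q$ for $|\eta|\le1$. From $\calA RF=(F,0,0)$ we obtain
$$\calA\,[RF,U_\eta]=([F,U_\eta],0,0)-[\calA,U_\eta]RF.$$
So Proposition \ref{prop:apriori} shows that $[RF,U_\eta]$ is $O(|\eta|^\eps)$ in $L_q(\ell_2)$.

\emph{Step 2.} Fix $0<\delta\le1$ and put $S=S_{\delta h}$, $\Phi=SRFS^*$. In this step the constants may depend on $\delta$. By Step 1,
$$\|U_\eta\Phi U_{-\eta}-\Phi\|_{L_q(\ell_2)}\lesssim|\eta|^\eps,\qquad\eta\in\rz^L,$$
the case $|\eta|\ge1$ being trivial. Since $RF$ is bounded in $L_2$ and $\|S\|_{L_2\to L_\infty}\lesssim h^{-n/2}$, the kernel of $\Phi$ is $O(h^{-n})$. Choose a dyadic partition of unity $\sum_{i\ge0}\omega_i=1$ on $\rz^L$, with $\omega_i=\omega(2^{-i}\cdot)$ for $i\ge1$. Let $\Phi_i$ arise from $\Phi$ by multiplying the kernel by $\omega_i((x-y)/h)$. As $\omega(0)=0$,
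$$\Phi_i=(2\pi)^{-L}\int\widehat\omega(\eta)\big(U_{2^{-i}\eta}\Phi U_{-2^{-i}\eta}-\Phi\big)\,d\eta,\qquad i\ge1.$$
Thus $\Phi_i$ is $O(2^{-i\eps})$ in $L_q(\ell_2)$. On the other hand $|\Phi_iu|\lesssim2^{in}\calM u$ for all $i\ge0$, so $\Phi_i$ is $O(2^{in})$ in every $L_r(\ell_2)$. Let $\theta=\eps/(2n+2)$, so that $n\theta<\eps(1-\theta)$. By interpolation, $\Phi=\sum\Phi_i$ is bounded in $L_p(\ell_2)$ whenever $1/p=(1-\theta)/q+\theta/r$ for some $1<r<\infty$. These $p$ fill a neighborhood of $q$ of the required size, which does not depend on $\delta$.

\emph{Step 3.} For such $p$ write
$$R=SRS^*+(1-S)R+SR(1-S^*).$$
The first term equals $\bar\zeta(SJS^*+\Phi)$ and is bounded by some $C_\delta$. Both $B$ and $B^*$ belong to $\calB^{-m,0}$. By \eqref{eq:S1} and duality, $(1-S)h^{-m}B$ and $h^{-m}B(1-S^*)$ are $O(\delta^m)$ in $L_p(\ell_2)$. Now \eqref{eq:R} gives
$$\|R\|_{L_p(\ell_2)}\le C_\delta+C\delta^m\big(1+\|R\|_{L_p(\ell_2)}\big),$$
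with $C$ independent of $\delta$. The norm is finite because the sequence $(\lambda_k)$ is finite. Choosing $C\delta^m\le1/2$ shows that $p$ is good.
\end{proof}

\subsection{The functional calculus}

A sectorial operator has a bounded $H^\infty$-calculus of angle $\vartheta$ if its holomorphic functional calculus is bounded with respect to the supremum norm on $\{|\arg z|<\vartheta\}$. In $PL_p$, an angle less than $\pi/2$ implies maximal regularity, cf.\ \cite{DHP}.

\begin{theorem}\label{thm:hinfty}
If {\rm(H)} holds, then $A_p$ has a bounded $H^\infty$-calculus of angle less than $\pi-\phi$ for every $1<p<\infty$.
\end{theorem}
\begin{proof}
For $\lambda>0$ put $\psi(\lambda)=\lambda A_p(A_p+\lambda)^{-2}P$. For $\lambda\ge1$ this equals $R(P-R)=(P-R)R$. Let $0<\eps\le1/4$. Since $R$ is bounded from level $0$ to level $m$ and $P-R=h^mAR$,
$$\|R\|_{L_2\to H^\eps}\lesssim h^{-\eps},\qquad\|P-R\|_{L_2\to H^{-\eps}}\lesssim h^\eps.$$
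By \eqref{eq:R} we have $P-R=(P-J)-RF$ and $Rf=h^{-m}(P-R)Bf$. Lemma \ref{lem:JF}(b), applied to $Pf$ and to $Bf$, therefore gives
$$\|P-R\|_{H^\eps\to L_2}\lesssim h^\eps,\qquad\|R\|_{H^{-\eps}\to L_2}\lesssim h^{-\eps}.$$
Hence both $\psi(\lambda)$ and $\psi(\lambda)^*$ are $O(h^{\pm\eps})$ from $H^{\pm\eps}$ to $L_2$.

Choose a smooth self-adjoint Littlewood--Paley decomposition $\sum_{i\ge0}\Delta_i^2=1$ on a closed manifold containing $M$. Let $X_i=\Delta_ie_+$, with $e_+$ the extension by zero, and $X_i=0$ for $i<0$. Then $\sum X_i^*X_i=1$ and $\|(X_if)\|_{L_p(\ell_2)}\lesssim\|f\|_{L_p}$. The $X_i^*$ are $\calR$-bounded in every $L_r$, and are $O(2^{\pm i\eps})$ from $L_2$ to $H^{\pm\eps}$. Put $\psi_k=\psi(s2^{mk})$ for $k\ge0$ and $1\le s\le2^m$. For $l\in\mathbb Z$, the diagonal operator $(\psi_kX_{k+l}^*)_k$ is $O(2^{-\eps|l|})$ in $L_2(\ell_2)$. By Theorem \ref{thm:R} it is $O(1)$ in $L_r(\ell_2)$. By interpolation, its norm in $L_p(\ell_2)$ is summable over $l$. The same holds for $\psi_k^*$. Thus, uniformly in $s$,
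\begin{equation}\label{eq:square}
\|(\psi_kf)\|_{L_p(\ell_2)}\lesssim\|f\|_{L_p},\qquad
\|(\psi_k^*f')\|_{L_{p'}(\ell_2)}\lesssim\|f'\|_{L_{p'}}.
\end{equation}

Let $g$ be holomorphic in a sector of angle larger than $\pi-\phi$, with $|g|\le1$ and polynomial decay at $0$ and $\infty$. By Cauchy's formula, $g(A_p)\psi(\lambda)$ is an integral of the operators $z(A_p+z)^{-1}P$, $z\in\partial\Lambda$, with respect to a measure of uniformly bounded mass. So these operators form an $\calR$-bounded set, uniformly in $g$. With an absolute constant $c_0$,
$$(g(A_p)Pf,f')=c_0\int_0^\infty\big(g(A_p)\psi(\lambda)\,\psi(\lambda)f,\;\psi(\lambda)^*f'\big)\,\frac{d\lambda}{\lambda}.$$
For $\lambda\le1$ use $\|\psi(\lambda)\|\lesssim\lambda$. For $\lambda\ge1$ write $\lambda=s2^{mk}$ and use \eqref{eq:square}. We obtain $\|g(A_p)\|\lesssim1$. Since $\phi$ can be increased beforehand, the theorem follows.
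\end{proof}

\subsection{Bounded functions}

Let $L_\infty^P=L_\infty(M)\cap PL_2$, a closed subspace of $L_\infty(M)$. Note that $T_0'f\in H^{-1/2}(Y)$ is defined for every $f\in L_2$. As usual in this setting, analytic semigroups are not required to be strongly continuous at $0$.

\begin{theorem}\label{thm:infty}
Assume {\rm(H)}. For $f\in PL_2$ and $u_\lambda=(A_2+\lambda)^{-1}f$, the following quantities, finite or not, are comparable with constants independent of $f$:
$$\sup_{\lambda\in\Lambda}\sum_{j<m}(1+|\lambda|)^{1-\frac jm}\|\D^ju_\lambda\|_{L_\infty},\qquad
\sup_{\lambda\in\Lambda}\|\lambda u_\lambda\|_{L_\infty},\qquad
\|f\|_{L_\infty}+\|T_0'f\|_{L_\infty(Y)}.$$
In particular, if $\phi>\pi/2$, the part of $-A_2$ in $L_\infty^P$ generates an analytic semigroup if, and only if, $T_0'$ maps $L_\infty^P$ into $L_\infty(Y)$.
\end{theorem}
\begin{proof}
The first quantity dominates the second. As $\lambda\to+\infty$ we have $\lambda u_\lambda\to f$ in $L_2$. Hence $-s_0\gamma_0\lambda u_\lambda=T_0'\lambda u_\lambda$ tends to $T_0'f$ in $H^{-1/2}(Y)$. So the second quantity dominates the third.

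Now let the third quantity be at most $1$, and choose $q,\eps$ with $n/q<\eps<1-1/q$. For $|\lambda|\le1$, Sobolev's embedding suffices. For $|\lambda|\ge1$ let $\calA'$ arise from $\calA$ by replacing the entry $\Theta_0$ by
$$\Theta_0-\bar\zeta\,1_hG_0(\zeta+h^mA)=(\Theta_0-1_hG_0)-\bar\zeta\,1_h\,h^mG_0A.$$
By Lemmas \ref{lem:list}(b) and \ref{lem:theta}(b), $\calA'$ is $(q,\eps)$-local. By Theorem \ref{thm:R}, the estimate \eqref{eq:apriori} holds for $\calA$, and hence for $\calA'$. Let $u=Rf=|\lambda|u_\lambda$. The only nonzero entries of $\calA'u$ are $f$ and $-\bar\zeta1_hKZ_{00}T_0'f$. By the maximum principle, $\|\calA'u\|_{L_\infty}\lesssim1$.

Let $\varphi\in C_c^\infty(\{|x|<2\})$ equal $1$ on the unit ball. For $\rho\ge h$ define $\varphi_\rho$ as in \eqref{eq:cut}, and put
$$\mathcal N=\sup_{x_0\in M}\|\varphi_\rho u\|_{m,q}<\infty.$$
A ball of radius $2^i\rho$ in $M$ is covered by $O(2^{in})$ balls of radius $\rho$. Therefore $\|\varphi_{2^i\rho}u\|_{m,q}\lesssim2^{in/q}\mathcal N$. For $i\ge1$, the function $\omega_i=\varphi_{2^{i+1}\rho}-\varphi_{2^i\rho}$ satisfies $\varphi_\rho\omega_i=0$ and $\omega_i\varphi_{2^{i+2}\rho}=\omega_i$. Consequently
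$$[\calA',\varphi_\rho]u=[\calA',\varphi_\rho]\varphi_{2\rho}u-\sum_{i\ge1}\varphi_\rho[\calA',\omega_i]\varphi_{2^{i+2}\rho}u.$$
By \eqref{eq:cut}, its norm in $L_q$ is at most a constant times
$\sum_{i\ge0}(h/2^i\rho)^\eps2^{in/q}\mathcal N\lesssim(h/\rho)^\eps\mathcal N$.
Applying \eqref{eq:apriori} to $\varphi_\rho u$ we find
$$\mathcal N\lesssim\rho^{n/q}+(h/\rho)^\eps\mathcal N.$$
Taking for $\rho$ a large fixed multiple of $h$ gives $\mathcal N\lesssim h^{n/q}$. Since $q>n$, Sobolev's inequality on the scale $h$ yields $\sum_{j<m}\|h^j\D^ju\|_{L_\infty}\lesssim h^{-n/q}\mathcal N\lesssim1$.

The last assertion follows with the closed graph theorem.
\end{proof}

\begin{example}
The condition on $T_0'$ can fail. Let $M$ be the unit disc, $P=1$, and $U=1+\Pi$, where $\Pi=K(K^*K)^{-1}K^*$ is the harmonic Bergman projection. The realization of $A=-U^{-1}\Delta U$ with $T_0=\gamma_0U$ is similar to the Dirichlet Laplacian in every $L_p$. The kernel $\pi^{-1}(2\,\mathrm{Re}(1-z\bar w)^{-2}-1)$ of $\Pi$ has unbounded $L_1$-norm in $w$ as $|z|\to1$. Hence $T_0'=\gamma_0\Pi$ is unbounded in $L_\infty$, and $A$ is not sectorial there.
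\end{example}

\section{Parameter-ellipticity}\label{sec:5}

\subsection{Minimal growth and principal symbols}

\begin{definition}
$(A,T)$ is called \emph{parameter-elliptic} in $\Lambda$ if the following holds:
\begin{itemize}
\item[(E1)] For $\xi\ne0$ and $\lambda\in\Lambda$, $\sigma_\psi(A)(x,\xi)+\lambda$ is invertible on the range of $\sigma_\psi(P)(x,\xi)$.
\item[(E2)] For $\xi'\neq0$ and $\lambda\in\Lambda$, $(\sigma_\partial(A)+\lambda,\sigma_\partial(T))$ is at $(x',\xi')$ a bijection
$$\sigma_\partial(P)H^m(\rz_+)\longrightarrow\sigma_\partial(P)L_2(\rz_+)\oplus\textstyle\bigoplus_jE_{j,x'}.$$
\item[(E3)] For $x'\in Y$ and $0\ne\lambda\in\Lambda$, the problem
$$(A_\nu D_t^m+\lambda)v=0,\qquad s_j\gamma_jv=0\quad(0\le j<m)$$
has no nonzero solution $v\in H^m(\rz_+)$ with values in the range of $P_\nu$.
\end{itemize}
\end{definition}

Here $D_t=-i\partial_t$. Condition (E3) concerns the boundary layer. For the Stokes operator it involves only the heat equation for the tangential components.

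\begin{theorem}\label{thm:symbol}
For $P$-normal $T$ the following three properties are equivalent:
\begin{itemize}
\item[(a)] $(A,T)$ is parameter-elliptic in $\Lambda$.
\item[(b)] $\Lambda$ is a sector of minimal growth.
\item[(c)] For large $c$ and all $1<p<\infty$, $A_p+c$ has a bounded $H^\infty$-calculus of angle less than $\pi-\phi$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (c) implies (b), and the converse is Theorem \ref{thm:hinfty}. For the rest we work in $L_2$ with
$$\calE=\big(\zeta+h^mA,\;\;h^m\D^m(1-P),\;\;(h^jT_j)_{j<m}\big).$$
Its argument is measured in $\|\cdot\|_{m,2}$, its entries in $L_2$ and in $|\cdot|_{m-j-1/2}$. For $x_0\in M$ take coordinates from a fixed finite atlas, translated to $x_0$, with $x_n=t$ if $x_0\in Y$. Replace $P$, $A$, $\D^m(1-P)$ and $T_j$ by the Fourier multipliers given by their homogeneous symbols at $x_0$. For $x_0\in Y$ we use $\sigma_\partial$ and work on $\rz^n_+$. Otherwise we use $\sigma_\psi$, work on $\rz^n$ and drop $T$. This defines $P_{x_0}$ and $\calE_{x_0}$.

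\emph{Step 1: The model problems.} We claim that
\begin{equation}\label{eq:model}
\|u\|\lesssim\|\calE_{x_0}u\|\qquad\text{uniformly in $x_0$ and $\lambda$}
\end{equation}
if, and only if, (E1) and (E3) hold and the maps in (E2) are bounded below. For $x_0\in Y$, by Plancherel's theorem and homogeneity, \eqref{eq:model} means that
\begin{equation}\label{eq:symb}
\big(\sigma_\partial(A)+\lambda,\;\;\sigma_\partial(\D^m)(1-\sigma_\partial(P)),\;\;\sigma_\partial(T)\big)
\end{equation}
is uniformly bounded below on $H^m(\rz_+)$ for $|\xi'|^m+|\lambda|=1$, $\xi'\ne0$. For $|\xi'|=1$, the operator $\sigma_\partial(A)-A_\nu D_t^m$ is bounded from $H^{m-1/4}(\rz_+)$ to $L_2(\rz_+)$. By homogeneity it is $O(|\xi'|^{1/4})$ on $H^m(\rz_+)$ as $\xi'\to0$. The second entry behaves in the same way, and $\sigma_\partial(T_j')=O(|\xi'|^{1/2})$. So \eqref{eq:symb} extends norm-continuously to $\xi'=0$, with value
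$$\big(A_\nu D_t^m+\lambda,\;\;\sigma_\psi(\D^m)(dt)(1-P_\nu)D_t^m,\;\;(s_j\gamma_j)_j\big).$$
By compactness, a uniform lower bound is equivalent to a lower bound at each point. For $\xi'\ne0$ the second entry controls $(1-\sigma_\partial(P))v$, which leaves the map in (E2). For $\xi'=0$ the first two entries control $(1-P_\nu)v$. On the range of $P_\nu$, the ordinary differential operator is Fredholm by (E1), so a lower bound amounts to (E3). For interior points the same argument, with matrices and $|\xi|^m+|\lambda|=1$, shows that \eqref{eq:model} is equivalent to (E1). This proves the claim.

\emph{Step 2: Freezing coefficients.} Let $\varphi,\wt\varphi$ be cut-off functions with $\wt\varphi=1$ near the support of $\varphi$. Let both be supported within distance $\rho$ of $x_0$, and away from $Y$ if $x_0\notin Y$. Then, as $h\to0$,
\begin{equation}\label{eq:freeze}
\begin{gathered}
\|[\calE,\varphi]\|+\|[\calE_{x_0},\varphi]\|=o(1),\\
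\|\wt\varphi(\calE-\calE_{x_0})\varphi u\|\le C\rho\|\varphi u\|+o(1)\|u\|,
\end{gathered}
\end{equation}
with $C$ independent of $\rho$ and $x_0$. Indeed, elements of $\calB^{m-1,m}$ map $H^{m-1/4}$ to $L_2$. Trace operators of order $j-1$ and type $j$ map $H^{m-1/4}$ to $H^{m-j-1/2}$, and $H^{j+1/4}$ to $L_2$. So such terms contribute $O(h^{1/4})$. The same holds for the error made by cutting off the non-differential parts of the homogeneous symbols near $\xi=0$ or $\xi'=0$. This gives the first line. By Taylor's formula for the symbols, $\wt\varphi(\calE-\calE_{x_0})\varphi$ equals, up to such terms, $\wt\varphi\sum_{i\le n}\calE^{(i)}x_i\varphi$ with uniformly bounded $\calE^{(i)}$. This gives the second line. In the same way, since $P$ has type zero,
\begin{equation}\label{eq:freezeP}
\|(1-P_{x_0})\varphi g\|_{L_2}\le C\rho\|\varphi g\|_{L_2}+C_\varphi\|g\|_{H^{-1/4}},\qquad g\in PL_2.
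\end{equation}

\emph{Step 3: {\rm(a)} implies {\rm(b)}.} Choose such functions $\varphi_i$, with centres $y_i$, such that $\sum\varphi_i^2=1$ and the overlap of the $\wt\varphi_i$ is bounded independently of $\rho$. Apply \eqref{eq:model} to $\varphi_iu$, use \eqref{eq:freeze}, square and sum. For small $\rho$, and then small $h$, we get $\|u\|\lesssim\|\calE u\|$. On $\calD_2$ this is the required lower bound for $\zeta+h^mA$.

To prove surjectivity let $f\in PL_2$ have norm $1$, and put $g=Ff$. By Lemma \ref{lem:JF}(a), $\|g\|_{L_2}\lesssim1$ and $\|g\|_{H^{-1/4}}=o(1)$. By (E1), (E2) and \eqref{eq:model} we can solve
$$\calE_{y_i}v_i=(P_{y_i}\varphi_ig,0,0),\qquad\|v_i\|\lesssim\|\varphi_ig\|_{L_2}.$$
By \eqref{eq:freeze}, \eqref{eq:freezeP} and the bounded overlap, $v=\sum\varphi_iv_i$ satisfies $\|\calE v-(g,0,0)\|\le C\rho+o(1)$. Since $(1-P)g=0$, it follows from \eqref{eq:1-P}, \eqref{eq:dist} and Lemma \ref{lem:theta}(c) that $\|v-v'\|\le C\rho+o(1)$ for some $v'\in\calD_2$. Hence
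$$\|(\zeta+h^mA)(Jf+v')-\zeta f\|_{L_2}=\|(\zeta+h^mA)v'-g\|_{L_2}\le C\rho+o(1),$$
uniformly in $f$. This is at most $1/2$ for small $\rho$ and $h$. As the range is closed, it is all of $PL_2$.

\emph{Step 4: {\rm(b)} implies {\rm(a)}.} We may assume (H). Proposition \ref{prop:apriori} and Lemma \ref{lem:theta}(c) give $\|u\|\lesssim\|\calE u\|$. By \eqref{eq:freeze}, the estimate \eqref{eq:model} holds, with a uniform constant, for small $h$ and $u$ supported in a fixed neighborhood of $x_0$. The dilation $x\mapsto hx$ reduces $\calE_{x_0}$ to the case $h=1$. Letting $h\to0$ removes the restriction on the support, so \eqref{eq:model} holds. By Step 1, only the surjectivity in (E2) is left. It holds for $\lambda=0$ by (F3), and then for all $\lambda\in\Lambda$ by continuity of the index.
\end{proof}

\subsection{Nonsmooth coefficients}

\begin{theorem}\label{thm:rough}
Let $A=P\big(\sum_{|\beta|\le m}a_\beta\partial^\beta\big)P$ with continuous matrix functions $a_\beta$. Let $T$ be $P$-normal and assume {\rm(E1)--(E3)}. Then, for each $p$, the conclusion of Theorem {\rm\ref{thm:R}} holds for $A+cP$ with $c$ large. If the $a_\beta$ are H\"older continuous, so do the conclusions of Theorems {\rm\ref{thm:hinfty}} and {\rm\ref{thm:infty}}.
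\end{theorem}
\begin{proof}
By Step 1 above, parameter-ellipticity is stable under uniformly small changes of the $a_\beta$. Given $x_0$, choose an operator $A^0$ with smooth coefficients that are uniformly close to the $a_\beta$ and agree with them at $x_0$. Then \eqref{eq:apriori} holds for $A^0$, for sequences with all $|\lambda_k|$ large. Since $P$ is pseudolocal, it also holds for $A$ if $u$ is supported sufficiently close to $x_0$. For a fixed smooth $\varphi$, the norm of $[\calA,\varphi]$ on sequences tends to $0$ as $\min|\lambda_k|\to\infty$. For smooth coefficients this follows from \eqref{eq:cut} and interpolation, and in general by uniform approximation. A finite partition of unity now gives \eqref{eq:apriori} for $A$ and large $|\lambda_k|$. The same applies along the segment from $A^0$ to $A$, uniformly by compactness. The method of continuity shows that $A_q+\lambda$ is invertible for large $\lambda$, and the first claim follows.

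Coefficients in $C^\alpha$ are multipliers of $H^{\pm\eps}_q$ for $0\le\eps<\min(\alpha,1-1/q)$. For such $\eps$, the proof of Lemma \ref{lem:list}(b) shows that $h^mA$ and $h^mG_0A$ are $(q,\eps)$-local. So the proof of Theorem \ref{thm:infty} applies with $q$ large. Beyond $\calR$-boundedness, the proof of Theorem \ref{thm:hinfty} needs only that $A:H^{m-\eps}\to H^{-\eps}$ and $B:H^{-\eps}\to H^{m-\eps}$ for some $\eps>0$. The first is clear. The second follows by applying \v{S}ne\u{\i}berg's theorem \cite{Snei} to $(A+cP,T)$ on the scale $PH^{m+s}$: an operator that is bounded on a complex interpolation scale and invertible at an interior point is invertible at nearby points.
\end{proof}

\section{Variational problems with constraints}\label{sec:6}

\subsection{Coercive forms}

Let $P=P^*$ and $k\ge1$. For $0\le j<k$ let $b_j$ be the orthogonal projection onto a smooth subbundle of the range of $P_\nu$. Consider
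$$\calV=\{u\in PH^k\mid b_j\gamma_ju=0,\;j<k\},\qquad
\fa(u,v)=\sum_{|\alpha|,|\beta|\le k}(a_{\alpha\beta}\partial^\alpha u,\partial^\beta v)_{L_2},$$
with smooth matrix functions $a_{\alpha\beta}$. We call $\fa$ \emph{coercive} if $\mathrm{Re}\,\fa(u,u)\gtrsim\|u\|_{H^k}^2$ on $\calV$.

\begin{theorem}\label{thm:form}
The operator in $PL_2$ associated with a coercive form $\fa$ is a $P$-normal realization of order $m=2k$, with $T_0'=0$, that satisfies {\rm(H)} for some $\phi>\pi/2$. Hence it has a bounded $H^\infty$-calculus of angle less than $\pi/2$ in $PL_p$ for all $1<p<\infty$, and its negative generates a bounded analytic semigroup on $L_\infty^P$.
\end{theorem}
\begin{proof}
We first prove regularity. The system $(b_j\gamma_j)_{j<k}$ is $P$-normal. So Section \ref{sec:3}, with $k$ in place of $m$ and $h=1$, provides a projection $\Pi=(1-VQ)P\in\calB^{0,k}$ of $H^k$ onto $\calV$. Let $\Xi^{\pm k}\in\calB^{\pm k,0}$ be mutually inverse scalar reductions of order \cite{Grub90}. Put $W=\Pi\,\Xi^{-k}\in\calB^{-k,0}$ and $\wt\Pi=\Xi^kW\in\calB^{0,0}$. Similarly to \cite[Section 3.2]{Seil12}, define $C\in\calB^{0,0}$ by
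$$(Cf,g)=\fa(Wf,Wg)+\big((1-\wt\Pi)f,(1-\wt\Pi)g\big).$$
It is coercive in $L_2$, hence invertible in $\calB^{0,0}$. Testing with $g=\wt\Pi g$ shows that $u=WC^{-1}W^*f\in\calV$ satisfies $\fa(u,v)=(f,v)$ for all $v\in\calV$. As $WC^{-1}W^*\in\calB^{-2k,0}$, weak solutions belong to $H^{2k}$.

Next, for $u\in H^{2k}$ and $v\in H^k$, Green's formula reads
$$\fa(u,v)=(\mathsf Au,v)+\sum_{j<k}(N_ju,\gamma_jv)_{L_2(Y)}.$$
Here $\mathsf A$ is a differential operator, and $N_j$ is a differential trace operator with leading term $\pm\mathsf A_\nu\gamma_{m-1-j}$. Since $\sigma_\psi(\wt\Pi)=\sigma_\psi(P)$ and $\sigma_\psi(C)$ is invertible, $P_\nu\mathsf A_\nu P_\nu$ is invertible on the range of $P_\nu$. For $v\in\calV$, \eqref{eq:gammaP} and induction on $j$ give
$$\gamma_jv=\sum_{i\le j}S_{ji}(P_\nu-b_i)\gamma_iv+U_jv,$$
where $S_{jj}=1$, $S_{ji}$ has order $j-i$, and $U_j$ is a trace operator of order $j$ and type $0$. Put
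$$A=P\Big(\mathsf A+\sum_{j<k}U_j^*N_j\Big)P,\qquad
T_i=b_i\gamma_i,\qquad
T_{m-1-i}=(P_\nu-b_i)\sum_{j\ge i}S_{ji}^*N_j$$
for $i<k$. Then $A\in\calB^{m,m}$, since $U_j^*$ is a Poisson operator of order $j+1$. The system $T$ is $P$-normal, with $E_i$ and $E_{m-1-i}$ the ranges of $b_i$ and $P_\nu-b_i$. For $u\in PH^m$ and $v\in\calV$,
$$\fa(u,v)=(Au,v)+\sum_{i<k}(T_{m-1-i}u,P_\nu\gamma_iv)_{L_2(Y)}.$$
The system $(P_\nu\gamma_i)_{i<k}$ is also $P$-normal. By Lemmas \ref{lem:lift} and \ref{lem:JF}(b), it is surjective on $PH^k$ and its kernel is dense in $PL_2$. Therefore the weak solution for $f\in PL_2$ satisfies $Au=f$ and $Tu=0$. Conversely, each $u\in\calD_2$ is the weak solution for $Au$. So $A_2$ is the operator associated with $\fa$, and (H) follows from the Lax--Milgram lemma. Now apply Theorems \ref{thm:hinfty} and \ref{thm:infty}.
\end{proof}

\subsection{Differential constraints}

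Let $\mathsf L$ be a differential operator of order $d\ge1$ with surjective principal symbol.

\begin{corollary}\label{cor:L}
Theorem {\rm\ref{thm:form}} applies to $\calV=\{u\in H^k\mid\mathsf Lu=0\}$. If the Korn inequality $\|w\|_{H^d}\lesssim\|\mathsf L^*w\|_{L_2}+\|w\|_{L_2}$ holds on $H^d$, it also applies to
$$\calV=\{u\in H^k_0\mid(u,\mathsf L^*w)=0\text{ for all }w\in H^d\}.$$
In both cases $P$ is the orthogonal projection onto the closure of $\calV$ in $L_2$.
\end{corollary}
\begin{proof}
Let $P$ project onto the orthogonal complement of $\mathsf L^*H^d_0$ or of $\mathsf L^*H^d$, respectively. These two spaces are closed, by ellipticity and by the Korn inequality. Each is the range of an operator $C=\mathsf L^*W\in\calB^{0,0}$, where $W\in\calB^{-d,0}$ is constructed as in the last proof and maps $L_2$ onto $H^d_0$ or $H^d$. So $P$ is the Riesz projection of $CC^*$ at $0$. The algebra $\calB^{0,0}$ is a $\Psi^*$-algebra \cite{Schu89}, hence closed under the holomorphic functional calculus \cite{Gram}. Thus $P\in\calB^{0,0}$, and $\sigma_\psi(P)$ projects onto the kernel of $\sigma_\psi(\mathsf L)$.

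In the first case take $b_j=0$. In the second case take $b_j=P_\nu$. We must show that $u\in PH^k$ and $P_\nu\gamma_ju=0$ for $j<k$ imply $u\in H^k_0$. Using the projection $\Pi$, we may assume that $u$ is smooth. Its extension by zero satisfies $\mathsf Le_+u=0$. If $\gamma_iu=0$ for $i<j$, the coefficient of $\delta^{(d)}(t)$ in $\partial_t^{j+1}\mathsf Le_+u$ is a nonzero multiple of $\sigma_\psi(\mathsf L)(dt)\gamma_ju$. Hence $\gamma_ju=P_\nu\gamma_ju=0$, and we conclude by induction.
\end{proof}

Examples for which the Korn inequality holds are the divergence on vector fields, the divergence and the double divergence on symmetric tensors of rank two, and, for $n\ge3$, the divergence on trace-free symmetric tensors of rank two.

\subsection{The Stokes operator}

For $\mathsf L=\mathrm{div}$ and $k=1$, the two spaces in Corollary \ref{cor:L} lead to traction and no-slip conditions. The second projection is the Helmholtz projection; combined with $b_0=0$ it leads to slip conditions.

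Finally, let $M\subset\rz^n$ be a bounded smooth domain, $P$ the Helmholtz projection, and $T_0=P_\nu\gamma_0$ the tangential trace. Let
$$A=-P\sum_{i,j}a_{ij}(x)\partial_i\partial_jP,\qquad
\mathrm{Re}\sum_{i,j}\xi_i\xi_j\,(a_{ij}(x)v,v)>0\quad\text{for }\xi\ne0,\;0\ne v\perp\xi,$$
with H\"older continuous complex matrices $a_{ij}$. Conditions (E1)--(E3) at a point depend only on the coefficients at that point. By Plancherel's theorem, the operator with frozen coefficients comes from a coercive form on the solenoidal fields in $H^1_0$, uniformly in the point. By Theorems \ref{thm:form} and \ref{thm:symbol}, $(A,T)$ is therefore parameter-elliptic for some $\phi>\pi/2$. Theorem \ref{thm:rough} shows that $-A$, with no-slip condition, generates an analytic semigroup on the bounded solenoidal fields with vanishing normal trace. For $a_{ij}=\delta_{ij}$ this is the theorem of Abe and Giga \cite{AbGi} for smooth domains.

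\end{document}
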